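# One rotation average proves both Berezin–Li–Yau inequalities on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilyin and Laptev bound the Dirichlet Riesz means of a spherical domain from above, and its Neumann Riesz means from below, in terms of the spectrum of the whole sphere. We prove both bounds, for all orders $\sigma\ge1$, by a single chain of two inequalities. The idea is to compare two arbitrary domains directly: rotate the Dirichlet eigenfunctions of one, expand them in the Neumann eigenfunctions of the other, and average over the rotation. No identity for spherical harmonics is needed. We also replace the summation formula behind the sharp semiclassical constant by the trapezoid rule.

## 1. The theorem and its known proofs

Let $S=\mathbb S^m$ be the unit sphere, $m\ge2$. (In [IL], $m=d-1$.) Its Laplacian has eigenvalues $\Lambda_n=n(n+m-1)$, $n\ge0$, with multiplicities
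$$
k_n=\binom{n+m}{m}-\binom{n+m-2}{m}.
$$

For a nonempty open set $\Omega\subseteq S$, let $\lambda_j(\Omega)$ and $\mu_j(\Omega)$, $j\ge1$, be its Dirichlet and Neumann eigenvalues, in nondecreasing order and with multiplicity. They are defined by the form $\int_\Omega|\nabla f|^2$ on $H^1_0(\Omega)$ and $H^1(\Omega)$ respectively. Whenever Neumann eigenvalues occur we assume, as in [IL], that the embedding $H^1(\Omega)\hookrightarrow L^2(\Omega)$ is compact. No other regularity is assumed.

The main theorem of Ilyin and Laptev [IL, Theorem 2.1] is the following.

**Theorem 1.** *For all $\sigma\ge1$ and $z\in\mathbb R$,*
$$
\sum_j\bigl(z-\lambda_j(\Omega)\bigr)_+^\sigma
\;\le\;\frac{|\Omega|}{|S|}\sum_{n\ge0}k_n(z-\Lambda_n)_+^\sigma
\;\le\;\sum_j\bigl(z-\mu_j(\Omega)\bigr)_+^\sigma .
$$

### Previous work

The Euclidean prototypes are due to Berezin [B], Li and Yau [LY] and Kröger [K]; see also Laptev [L]. Strichartz [S] proved inequalities of this kind for eigenvalue sums on homogeneous spaces. Buoso, Luzzini, Provenzano and Stubbe [BLPS] trace the comparison with the ambient spectrum back to Colin de Verdière and Gallot.

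The shortest approach I know uses the averaged variational principle of Harrell and Stubbe [HS], as applied in [EHIS] and [BLPS]. Like the proof in [IL], it compares the eigenfunctions of $\Omega$ with orthonormal spherical harmonics $Y_n^k$. Written out in full, this approach has four parts.

1. The pointwise addition formula $\sum_k (Y_n^k)^2=k_n/|S|$ and its gradient version $\sum_k|\nabla Y_n^k|^2=\Lambda_nk_n/|S|$.
2. A Dirichlet argument, which expands eigenfunctions of $\Omega$ in spherical harmonics.
3. A Neumann argument, which expands spherical harmonics in eigenfunctions of $\Omega$.
4. The passage to $\sigma>1$, by the Aizenman–Lieb integral [AL] or by Jensen's inequality in each of the two arguments.

For the Euclidean case, Harrell, Provenzano and Stubbe [HPS] remark that the Dirichlet and Neumann proofs use similar ingredients but arrange them differently.

### What is new

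We prove the following statement directly.

**Theorem 2.** *Let $A,B\subseteq S$ be nonempty open sets, with $H^1(B)\hookrightarrow L^2(B)$ compact. Let $\varphi(t)=(z-t)_+^\sigma$, where $\sigma\ge1$ and $z\in\mathbb R$. Then*
$$
\frac1{|A|}\sum_i\varphi\bigl(\lambda_i(A)\bigr)\;\le\;\frac1{|B|}\sum_j\varphi\bigl(\mu_j(B)\bigr).
$$

Since $H_0^1(S)=H^1(S)$, the Dirichlet and Neumann spectra of $S$ both consist of the $\Lambda_n$ with multiplicities $k_n$. **Thus Theorem 1 consists of the two cases $(A,B)=(\Omega,S)$ and $(A,B)=(S,\Omega)$.**

Conversely, Theorem 1 implies Theorem 2, so the contribution is the proof and not the inequality. With two arbitrary domains, part 1 disappears and parts 2–4 become one computation, display (3) below. I have not found this argument in the literature.

Expanding trial functions and applying Bessel's inequality is the classical device of [LY, K, HS], and the use of convexity goes back to [B]. Lieb [Li] averaged over the relative position of two domains to bound the first eigenvalue of their intersection.

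Section 2 is the complete proof of Theorems 1 and 2. Section 3 gives a second, independent simplification, concerning the semiclassical constant. Section 4 recovers the explicit eigenvalue bounds of [IL].

## 2. The proof

All functions are real, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(B)$. Write $\lambda_i=\lambda_i(A)$ and $\mu_j=\mu_j(B)$. Let $u_i$ and $v_j$ be corresponding orthonormal eigenbases, extended by zero to $S$. Since $u_i\in H_0^1(A)$, we have $u_i\in H^1(S)$.

We use two standard facts. The first is the eigenfunction expansion of the Neumann form: for $f\in H^1(B)$ and $\alpha,\beta\in\mathbb R$,
$$
\int_B\bigl(\alpha f^2+\beta|\nabla f|^2\bigr)=\sum_j(\alpha+\beta\mu_j)\langle f,v_j\rangle^2. \tag{1}
$$
The second is that a randomly rotated point is uniformly distributed. That is, if $dg$ is the Haar probability measure on $SO(m+1)$, then for every $x\in S$ and every integrable Borel function $h$,
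$$
\int h(gx)\,dg=\frac1{|S|}\int_S h. \tag{2}
$$

**Proof of Theorem 2.** Let $i$ range over the finitely many indices with $\lambda_i<z$. Let $\alpha_i+\beta_it$ be the tangent line to $\varphi$ at $\lambda_i$. It lies below $\varphi$, because $\varphi$ is convex. (For $\sigma=1$ it is just $z-t$.) Define the finite sums
$$
e=\sum_i\bigl(\alpha_iu_i^2+\beta_i|\nabla u_i|^2\bigr),\qquad
\rho=\sum_j\varphi(\mu_j)\,v_j^2,
$$
so that $\int_Se=\sum_i\varphi(\lambda_i)$ and $\int_B\rho=\sum_j\varphi(\mu_j)$.

For every rotation $g$,
$$
\begin{aligned}
\int_Be(gx)\,dx
&=\sum_{i,j}(\alpha_i+\beta_i\mu_j)\,\langle u_i\circ g,v_j\rangle^2\\
&\le\sum_j\varphi(\mu_j)\sum_i\langle u_i\circ g,v_j\rangle^2
\;\le\;\int_B\mathbf 1_A(gx)\,\rho(x)\,dx .
\end{aligned}\tag{3}
$$
The equality is (1) with $f=(u_i\circ g)|_B$. The first inequality is the tangent line bound. The second follows from $\varphi\ge0$ and Bessel's inequality: the functions $u_i\circ g$ are orthonormal and vanish outside $g^{-1}A$, so
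$$
\sum_i\langle u_i\circ g,v_j\rangle^2\le\int_{g^{-1}A}v_j^2 .
$$

Average (3) over $g$. Fubini's theorem and (2) give
$$
\frac{|B|}{|S|}\int_Se\;\le\;\frac{|A|}{|S|}\int_B\rho ,
$$
which is the assertion. ∎

*Remark.* The same proof works on any compact homogeneous Riemannian manifold, with its isometry group in place of $SO(m+1)$.

## 3. The semiclassical constant from the trapezoid rule

To make the Neumann bound explicit, one compares
$$
R(z)=\sum_{n\ge0}k_n(z-\Lambda_n)_+
$$
with its Weyl approximation. Let $\omega_m$ be the volume of the unit ball in $\mathbb R^m$. Using the standard identity $\omega_m|S|=2(2\pi)^m/m!$, put
$$
w(t)=\frac{\omega_m|S|}{(2\pi)^m}\,t^{m/2}=\frac{2\,t^{m/2}}{m!},
\qquad W(z)=\int_0^zw(t)\,dt .
$$

**Proposition 3** ([IL, Corollary 3.1 and Proposition 4.1]). *We have $R(z)\ge W(z)$ for all $z\ge0$. If $m=2$, equality holds at every $\Lambda_n$. If $m\ge3$, the inequality is strict for $z>0$.*

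The proof in [IL] rests on a closed formula for $R(\Lambda_n)$, derived in an appendix. Sharper, shifted bounds, which we do not reprove, are obtained in [BLPS]. We keep the pairing of factors used in [IL], but apply it to the slope of $R$. The closed formula is then unnecessary.

**Proof.** Let $P_n=n(n+1)\cdots(n+m-1)$. Pairing factors from opposite ends gives
$$
P_n^2=\prod_{r=0}^{m-1}\bigl(\Lambda_n+r(m-1-r)\bigr)\ge\Lambda_n^m. \tag{4}
$$
On $[\Lambda_n,\Lambda_{n+1}]$ the function $R$ is affine with slope $K_n=k_0+\dots+k_n$. This sum telescopes, so by (4)
$$
K_n=\binom{n+m-1}{m}+\binom{n+m}{m}=\frac{P_n+P_{n+1}}{m!}\ge\frac{w(\Lambda_n)+w(\Lambda_{n+1})}{2}.
$$
Since $m\ge2$, the function $w$ is convex, and the trapezoid rule overestimates its integral. Hence
$$
R(\Lambda_{n+1})-R(\Lambda_n)=K_n(\Lambda_{n+1}-\Lambda_n)\ge W(\Lambda_{n+1})-W(\Lambda_n).
$$
As $R(0)=W(0)=0$, the difference $R-W$ is nonnegative at every $\Lambda_n$. It is concave between consecutive $\Lambda_n$, so it is nonnegative everywhere.

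If $m=2$, both (4) and the trapezoid rule are exact, so $R(\Lambda_n)=W(\Lambda_n)$. If $m\ge3$, then (4) is strict for $n\ge1$. So $R-W$ is positive at $\Lambda_1,\Lambda_2,\dots$, and by concavity at every $z>0$. ∎

## 4. The explicit eigenvalue bounds

For completeness we deduce the remaining theorems of [IL].

For $\Omega\subseteq\mathbb S^2$, let $\kappa_j$ be the eigenvalues of the vector Dirichlet Laplacian. It is defined by the form
$$
\int_\Omega\bigl((\operatorname{div}u)^2+(\operatorname{rot}u)^2\bigr)
$$
on tangent fields $u\in H_0^1(\Omega;T\mathbb S^2)$. Let $\nu_j$ be the Stokes eigenvalues, defined by restricting this form to divergence-free fields.

**Corollary 4.** *Let $\Omega\subseteq\mathbb S^m$ be nonempty and open, and let $N\ge1$.*

*(a) Put $c=\omega_m|\Omega|/(2\pi)^m$. Then, for $z\ge0$,*
$$
\sum_j(z-\mu_j)_+\ge\frac{2c}{m+2}\,z^{1+m/2}.
$$
*Moreover,*
$$
\sum_{j=1}^N\mu_j\le\frac{m}{m+2}\,N\Bigl(\frac Nc\Bigr)^{2/m},
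\qquad
\mu_{N+1}\le\Bigl(\frac{(m+2)N}{2c}\Bigr)^{2/m}.
$$

*(b) If $m=2$, then*
$$
\sum_{j=1}^N\lambda_j\ge\frac{2\pi}{|\Omega|}N\Bigl(N-\frac{|\Omega|}{4\pi}\Bigr),
\qquad
\sum_{j=1}^N\kappa_j\ge\frac{\pi N^2}{|\Omega|},
\qquad
\sum_{j=1}^N\nu_j\ge\frac{2\pi N^2}{|\Omega|}.
$$

**Proof.** We use the usual Legendre transform [LW]. If $0\le a_1\le a_2\le\cdots\to\infty$, then $\sum_j(z-a_j)_+\ge\sum_{j\le N}(z-a_j)$, with equality at $z=a_N$. Therefore
$$
\sum_{j=1}^Na_j=\max_{z\ge0}\Bigl(Nz-\sum_j(z-a_j)_+\Bigr). \tag{5}
$$

(a) The first bound is Theorem 1 combined with Proposition 3. Inserting it into (5) gives the second, since the resulting maximum occurs at $z=(N/c)^{2/m}$. For the third, take $z=\mu_{N+1}$ in the first bound, whose left side is then at most $Nz$.

(b) Put $\theta=|\Omega|/4\pi\le1$. By Proposition 3, on $[\Lambda_n,\Lambda_{n+1}]$ the graph of $R$ is the chord of $z^2/2$. Thus $R(z)=Kz-K(K-1)/2$ there, with $K=(n+1)^2$. The inequality $ab-a^2/2\le b^2/2$ gives, for all $z\ge0$,
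$$
R(z)\le\tfrac12\bigl(z+\tfrac12\bigr)^2,\qquad R(z)-z\le\tfrac12z^2. \tag{6}
$$
These two bounds are known; see [BLPS, §3.1] and [IL, §3]. By Theorem 1, $\sum_j(z-\lambda_j)_+\le\frac\theta2(z+\frac12)^2$. Taking $z=N/\theta-\frac12$ in (5) proves the first claim.

For vector fields, apply the proof in Section 2 with $A=\Omega$, $B=\mathbb S^2$ and $\sigma=1$, making the substitutions
$$
u^2\to|u|^2,\qquad
|\nabla u|^2\to(\operatorname{div}u)^2+(\operatorname{rot}u)^2,\qquad
u(gx)\to g^{-1}u(gx).
$$
Each of the two densities of the rotated field at $x$ equals the same density of $u$ at $gx$. Extension by zero and rotation send $H_0^1$ fields to $H^1$ fields on the sphere, and preserve the condition $\operatorname{div}u=0$. So (1) applies, with $v_j$ an eigenbasis of the corresponding operator on $\mathbb S^2$. Bessel's inequality is taken in $L^2(g^{-1}\Omega;T\mathbb S^2)$. Hence (3) and its average hold for both operators.

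By the Hodge decomposition, the fields $\nabla Y_n^k$ and $\nabla^\perp Y_n^k$, $n\ge1$, form an orthogonal eigenbasis of the vector Laplacian on $\mathbb S^2$, with eigenvalues $\Lambda_n$. The second family spans the divergence-free fields. The first Riesz means of the two operators on the whole sphere are therefore $2(R(z)-z)$ and $R(z)-z$. With (6) we obtain
$$
\sum_j(z-\kappa_j)_+\le\theta z^2,\qquad
\sum_j(z-\nu_j)_+\le\tfrac12\theta z^2 .
$$
Taking $z=N/(2\theta)$ and $z=N/\theta$, respectively, in (5) proves the last two claims. ∎

## References

[AL] M. Aizenman and E. H. Lieb, *On semi-classical bounds for eigenvalues of Schrödinger operators*, Phys. Lett. A 66 (1978), 427–429.

[B] F. A. Berezin, *Covariant and contravariant symbols of operators*, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 1134–1167.

[BLPS] D. Buoso, P. Luzzini, L. Provenzano and J. Stubbe, *Semiclassical estimates for eigenvalue means of Laplacians on spheres*, J. Geom. Anal. 33 (2023), article 280; arXiv:2205.14537.

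[EHIS] A. El Soufi, E. M. Harrell II, S. Ilias and J. Stubbe, *On sums of eigenvalues of elliptic operators on manifolds*, J. Spectr. Theory 7 (2017), 985–1022; arXiv:1507.02632.

[HPS] E. M. Harrell II, L. Provenzano and J. Stubbe, *Complementary asymptotically sharp estimates for eigenvalue means of Laplacians*, arXiv:1806.10366.

[HS] E. M. Harrell II and J. Stubbe, *On sums of graph eigenvalues*, Linear Algebra Appl. 455 (2014), 168–186.

[IL] A. Ilyin and A. Laptev, *Berezin–Li–Yau inequalities on domains on the sphere*, arXiv:1712.10078; J. Math. Anal. Appl. (2019). Numbering refers to the 2017 preprint.

[K] P. Kröger, *Upper bounds for the Neumann eigenvalues on a bounded domain in Euclidean space*, J. Funct. Anal. 106 (1992), 353–357.

[L] A. Laptev, *Dirichlet and Neumann eigenvalue problems on domains in Euclidean spaces*, J. Funct. Anal. 151 (1997), 531–545.

[Li] E. H. Lieb, *On the lowest eigenvalue of the Laplacian for the intersection of two domains*, Invent. Math. 74 (1983), 441–448.

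[LW] A. Laptev and T. Weidl, *Recent results on Lieb–Thirring inequalities*, Journées Équations aux Dérivées Partielles (2000), Exp. No. XX.

[LY] P. Li and S.-T. Yau, *On the Schrödinger equation and the eigenvalue problem*, Comm. Math. Phys. 88 (1983), 309–318.

[S] R. S. Strichartz, *Estimates for sums of eigenvalues for domains in homogeneous spaces*, J. Funct. Anal. 137 (1996), 152–190.
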